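# A short proof of the Liu–Osserman formula for Severi degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Osserman showed that the logarithm of the generating series of Severi degrees of a Gorenstein $h$-transverse toric surface is a universal linear function of its Chern numbers and its numbers of singular points. We give a short proof, with the same threshold and with explicit coefficients, whose only enumerative input is the floor diagram formula. The linearity theorem underlying the original argument is obtained from Pascal's rule. The same calculation produces the change of variables in the Göttsche–Yau–Zaslow formula.

## 1. Introduction

Göttsche [Go] conjectured that the number of $\delta$-nodal curves in a sufficiently ample linear system $|\mathscr L|$ on a smooth surface is a universal polynomial in $\mathscr L^2$, $\mathscr L\cdot\mathscr K$, $\mathscr K^2$ and $c_2$. Proofs were given by Tzeng [Tz] and by Kool, Shende and Thomas [KST], among others. The logarithm of the generating series is linear in these four numbers. The Göttsche–Yau–Zaslow formula expresses it in terms of the series $q=t-6t^2+60t^3-\cdots$ defined by

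$$t=\sum_{n\ge1}n\,\sigma(n)\,q^n,\qquad \sigma(n)=\sum_{k\mid n}k. \tag{1.1}$$

Ardila and Block [AB] proved polynomiality for a family of toric surfaces, most of them singular, using the floor diagrams of Brugallé and Mikhalkin [BM]. Liu and Osserman [LO] then found the analogue of Göttsche's linear formula for these surfaces. Their statement requires some notation.

**Notation 1.1.** Let $\Delta$ be a convex lattice polygon, and $(Y,\mathscr L)$ its polarized toric surface, with canonical class $\mathscr K$. As in [AB] and [LO], the Severi degree $N^{\Delta,\delta}$ is computed in the torus: it counts the possibly reducible $\delta$-nodal curves with Newton polygon $\Delta$ through $|\Delta\cap\mathbb Z^2|-1-\delta$ general points. Put

$$\mathcal N^\Delta=\sum_{\delta\ge0}N^{\Delta,\delta}t^\delta,\qquad Q^{\Delta,\delta}=[t^\delta]\log\mathcal N^\Delta,\qquad \mathcal P(x)=\prod_{n\ge1}(1-x^n)^{-1}.$$

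Let $S_i$ be the number of singular points of $Y$ of index $i+1$. Set $S=\sum_{i\ge1}(i+1)S_i$ and $\tilde c_2=c_2(Y)+\sum_{i\ge1}iS_i$, where $c_2(Y)$ is the Euler characteristic.

**Definition 1.2.** The polygon $\Delta$ is ***$h$-transverse*** if each non-horizontal side has a direction vector $(m,1)$ with $m\in\mathbb Z$. The **determinant** $\det v$ of a vertex is the absolute value of the determinant of the two adjacent primitive normals. An $h$-transverse polygon is **strongly** $h$-transverse if its top and its bottom are each either a horizontal side or a vertex of determinant at most $2$.

The result we prove is [LO, Theorem 1.8]. It involves three universal series $U,V,C\in t\mathbb Q[[t]]$, defined explicitly in Notation 5.1, and the series

$$A=\log(t/q),\qquad g_d=dV+\log\mathcal P(q^d)\quad(d\ge1).$$

**Theorem 1.3.** *For $\delta>0$, let $\widehat T_\delta(x,y,z,w;s,s_1,\dots,s_{\delta-1})$ be the coefficient of $t^\delta$ in*

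$$\frac A2\,x-\Big(U+\frac A2\Big)y+(C-4g_1)\frac{z+w}{12}+g_1w-s\log\mathcal P(q)+\sum_{i\ge1}s_i\log\mathcal P(q^{i+1}).$$

*If $\Delta$ is strongly $h$-transverse and all its sides have lattice length at least $\delta$, then*

$$Q^{\Delta,\delta}=\widehat T_\delta(\mathscr L^2,\mathscr L\cdot\mathscr K,\mathscr K^2,\tilde c_2;S,S_1,\dots,S_{\delta-1}).$$

As in [LO], the proof also covers arbitrary $h$-transverse polygons, with correction terms (Theorem 7.2). It does not use Göttsche's conjecture. Combining it with that conjecture recovers [LO, Proposition 1.9 and Corollary 1.10].

**Corollary 1.4.** *The coefficients of $x,y,z,w$ in $\widehat T_\delta$ are those for smooth surfaces. Thus the variables $s,s_i$ multiply the Göttsche–Yau–Zaslow series by $\mathcal P(q)^{-s}\prod_{i\ge1}\mathcal P(q^{i+1})^{s_i}$.*

The original proof rests on a linearity theorem for long-edge graphs, which is the subject of a separate paper of Liu [Li]. The later work of Göttsche and Kikwai [GK] and of Ding and Ni [DN] uses the same machinery.

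Our main simplification is in §3. After recalling the floor diagram formula in §2, we observe that its polynomial extension satisfies a linear recurrence with constant coefficients. The solutions are exponentials, which gives Liu's theorem at once, and the characteristic equation specializes to (1.1). In [LO], the link with (1.1) is instead deduced from the Göttsche–Yau–Zaslow formula.

The second simplification is to attach a real interval, its span, to each edge. One inequality for single edges then gives the threshold (§4), and inclusion–exclusion evaluates the sum over graphs (§5). We sum over reorderings in §6, finish the proof in §7, and compute the first coefficients in §8.

Several ideas come from earlier work. Templates are due to Fomin and Mikhalkin [FM], and the logarithm of the graph sum was studied by Block, Colley and Kennedy [BCK] and by Liu. Blomme and Mével [BlM] have encoded marked floor diagrams by words. Proposition 3.2 can be viewed as a case of Good's multivariate Lagrange inversion [Gd]. The overall plan is that of [LO], as are the appearance of partitions in §6 and the symmetry argument in §7. All the steps after Theorem 2.2, other than standard toric geometry, are proved here.

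## 2. Severi degrees via words

We first state the floor diagram formula in the form that we will use.

Let $\Delta$ be $h$-transverse of height $M$. For $0\le j\le M$, let $\beta_j(\Delta)$ be its width at depth $j$ below the top. Let $l^0_i$ and $r^0_i$ be the horizontal displacements of the left and right boundaries from depth $i-1$ to depth $i$. These are integers, with $l^0$ nondecreasing and $r^0$ nonincreasing. A vertex is **internal** if its depth is neither $0$ nor $M$. Its determinant is then the size of the corresponding jump in $l^0$ or $r^0$.

A **reordering** is a pair of sequences $(l,r)$ obtained by permuting $l^0$ and $r^0$. Its widths and cogenus are

$$\beta_j(l,r)=\beta_0(\Delta)+\sum_{i\le j}(r_i-l_i),\qquad \delta(l,r)=\sum_{i<j}\big(\max(r_j-r_i,0)+\max(l_i-l_j,0)\big).$$

Finite sequences of widths are extended by zero to all of $\mathbb Z$.

**Definition 2.1.** An **edge** is a pair $e=(I,k)$, where $I=\{a,\dots,b\}$ is a nonempty interval of integers and $k\ge1$ is an integer. It **covers** the elements of $I$. Let $\lambda(e)\in\mathbb Z^{\mathbb Z}$ equal $k$ on $I$ and $0$ elsewhere. The multiplicity, cogenus and **span** of $e$ are

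$$\mu(e)=k^2,\qquad \delta(e)=k|I|-1,\qquad \operatorname{sp}(e)=\begin{cases}[a,b]&k=1,\\ [a-\frac12,b+\frac12]&k\ge2.\end{cases}$$

The edge is **short** if $\delta(e)=0$, and **long** otherwise. We extend $\lambda$ and $\delta$ to finite multisets of edges by addition, $\mu$ by multiplication, and $\operatorname{sp}$ by union.

An **arrangement** is a family $W=(W_j)_{j\in\mathbb Z}$ of words, almost all empty, in which the letters of $W_j$ are edges covering $j$. Write $n_j(W)$ for the length of $W_j$. The functions above are applied to $W$ through its multiset of letters.

For a sequence $\beta=(\beta_0,\dots,\beta_M)$ of nonnegative integers, put

$$Z(\beta)=\sum_{W:\ \lambda(W)=\beta,\ \operatorname{sp}(W)\subset[0,M]}\mu(W)\,t^{\delta(W)}.$$

**Theorem 2.2** (Brugallé–Mikhalkin; Ardila–Block [AB, Proposition 3.3]). *If $\Delta$ is $h$-transverse with all sides of length at least $\delta$, then*

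$$\mathcal N^\Delta\equiv\sum_{(l,r)}t^{\delta(l,r)}Z(\beta(l,r))\pmod{t^{\delta+1}},$$

*where the sum is over reorderings with nonnegative widths.*

This is also the starting point of [LO], where it is quoted as Theorem 2.12 in terms of ordered graphs on the vertices $0,\dots,M+1$. The translation is as follows. Our $(\{a,\dots,b\},k)$ is an edge of weight $k$ from vertex $a$ to vertex $b+1$. The word $W_j$ lists the edges that the ordering places between vertices $j$ and $j+1$. The condition on the span says that the graph lies on $0,\dots,M+1$ and that edges at the two outer vertices have weight $1$.

## 3. A recurrence and linearity

In this section we remove the short edges and determine how the resulting sum depends on $\beta$.

From now on, arrangements contain only long edges, and a **graph** is a finite multiset of long edges. Take one variable $w_e$ for each long edge, and write $w^G$ and $w^W$ for the corresponding monomials. We work in the ring of all formal sums of these monomials over $\mathbb Q$.

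**Notation 3.1.** For $\beta\in\mathbb Z^{\mathbb Z}$, put

$$\widetilde F_\beta=\sum_W w^W\prod_j\binom{\beta_j-\lambda_j(W)+n_j(W)}{n_j(W)},$$

where $\binom xn=x(x-1)\cdots(x-n+1)/n!$ for every integer $x$. For $\beta\ge0$, let $F_\beta$ be the same sum restricted to $\lambda(W)\le\beta$. Both series have constant term $1$, and we write

$$\log F_\beta=\sum_G\Phi_\beta(G)\,w^G,\qquad \log\widetilde F_\beta=\sum_G\widetilde\Phi_\beta(G)\,w^G.$$

When $\lambda(W)\le\beta$, the $j$-th binomial coefficient counts the ways to insert $\beta_j-\lambda_j(W)$ short edges into $W_j$. So $Z(\beta)$ is obtained from $F_\beta$ by substituting $\mu(e)t^{\delta(e)}$ for $w_e$ if $\operatorname{sp}(e)\subset[0,M]$, and $0$ otherwise. With $\langle G\rangle=\mu(G)t^{\delta(G)}$, this gives

$$\log Z(\beta)=\sum_{\operatorname{sp}(G)\subset[0,M]}\Phi_\beta(G)\langle G\rangle. \tag{3.1}$$

The coefficient of $w^G$ in a logarithm involves only the coefficients of the divisors of $w^G$. Hence $\Phi_\beta(G)$ and $\widetilde\Phi_\beta(G)$ depend only on the $\beta_j$ with $j$ covered by $G$. They are unchanged when $\beta$ and $G$ are translated or reflected together.

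Write $\xi^\beta=\prod_j\xi_j^{\beta_j}$. By induction on the degree in $w$, there are unique series $\xi_j$, for $j\in\mathbb Z$, satisfying

$$\xi_j+\sum_{e\text{ long, covering }j}w_e\,\xi^{\lambda(e)}=1. \tag{3.2}$$

They have constant term $1$.

**Proposition 3.2.** *For every finitely supported $\beta\in\mathbb Z^{\mathbb Z}$, we have $\widetilde F_\beta=\widetilde F_0\,\xi^{-\beta}$.*

*Proof.* Let $\mathbf 1_j$ be the $j$-th unit vector. We claim that

$$\widetilde F_\beta-\widetilde F_{\beta-\mathbf 1_j}=\sum_{e\text{ long, covering }j}w_e\,\widetilde F_{\beta-\lambda(e)}. \tag{3.3}$$

On the left, the arrangements with $W_j$ empty cancel. For any other $W$, Pascal's rule replaces the $j$-th factor by $\binom{\beta_j-\lambda_j+n_j-1}{n_j-1}$. Delete the last letter $e$ of $W_j$ to obtain an arrangement $W'$. The term of $W$ is then exactly $w_e$ times the term of $W'$ in $\widetilde F_{\beta-\lambda(e)}$. Since $W\mapsto(e,W')$ is a bijection, (3.3) follows.

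Multiplying (3.2) by $\xi^{-\beta}$ shows that $\xi^{-\beta}$ satisfies the same recurrences. So does $D_\beta=\widetilde F_\beta-\widetilde F_0\xi^{-\beta}$, and $D_0=0$. Suppose that all the $D_\beta$ vanish in degrees less than $m$. By the recurrences, the degree $m$ part of $D_\beta$ is unchanged by $\beta\mapsto\beta-\mathbf 1_j$ for every $j$. It therefore equals that of $D_0$, which is zero. ∎

Put $\eta(G)=[w^G]\log\widetilde F_0$ and $\eta_j(G)=-[w^G]\log\xi_j$. Taking logarithms in the proposition gives

$$\widetilde\Phi_\beta(G)=\eta(G)+\sum_j\eta_j(G)\beta_j. \tag{3.4}$$

In particular, $\eta_j(G)=0$ unless $G$ covers $j$, and (3.4) holds for all $\beta$.

## 4. Templates and the deviation from linearity

Next we determine which graphs contribute to (3.1), and where $\Phi$ can differ from $\widetilde\Phi$.

**Definition 4.1.** A **template** is a nonempty graph whose span is an interval, written $[a(G),b(G)]$. We do not identify a template with its translates. For any graph $G$, let $\bar\lambda_j(G)$ be $\lambda_j(G)$ minus the number of edges of $G$ with $I=\{j\}$.

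The function $\bar\lambda_j$ is additive and nonnegative. Together with (3.4), part (ii) of the next lemma is Liu's linearity theorem.

**Lemma 4.2.**

(i) *If $G$ is not a template, then $\Phi_\beta(G)$ and $\widetilde\Phi_\beta(G)$ vanish, and hence so do $\eta(G)$ and all $\eta_j(G)$.*

(ii) *If $\beta_j\ge\bar\lambda_j(G)$ for all $j$, then $\Phi_\beta(G)=\widetilde\Phi_\beta(G)$.*

*Proof.* (i) We may assume $G$ is nonempty. It then splits into nonempty graphs $G'$ and $G''$ that cover no common integer. Set to zero the variables of all edges not in $G$. Each of $F_\beta$ and $\widetilde F_\beta$ becomes a series in the variables of $G'$ times a series in those of $G''$. Its logarithm therefore has no mixed terms.

(ii) Suppose $w^W$ divides $w^G$. Edges with $I=\{j\}$ can only occur in $W_j$, so $\lambda_j(W)-n_j(W)\le\bar\lambda_j(G)\le\beta_j$. If $\lambda_j(W)>\beta_j$, the $j$-th factor of the term of $W$ is thus $\binom xn$ with $0\le x<n$, which is zero. So $F_\beta$ and $\widetilde F_\beta$ agree at all divisors of $w^G$. ∎

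The next lemma takes the place of [LO, Lemma 4.2].

**Lemma 4.3.** *For every graph $G$ and integer $j$,*

$$\operatorname{length}\operatorname{sp}(G)\le\delta(G),\qquad \bar\lambda_j(G)+\operatorname{length}\big(\operatorname{sp}(G)\setminus(j-1,j+1)\big)\le\delta(G).$$

*In particular, if $G$ is a template and $\bar\lambda_j(G)>j\ge0$, then $b(G)\le\delta(G)$.*

*Proof.* The left sides are subadditive, so it suffices to treat one edge $(I,k)$. Its span has length $|I|-1$ if $k=1$, and length $|I|\le k|I|-1$ otherwise. This proves the first inequality, and also the second when $j\notin I$.

If $I=\{j\}$, both sides of the second inequality are $k-1$. Otherwise $I$ contains $j$ and a neighbour of $j$, and $\bar\lambda_j=k$. Removing $(j-1,j+1)$ shortens the span by at least $1$ if $k=1$, and by at least $\frac32$ if $k\ge2$. This suffices, since $k+|I|-\frac32\le k|I|-1$ when $k,|I|\ge2$.

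For the last assertion, the span contains $[j,b(G)]$. The second inequality then gives $(j+1)+(b(G)-j-1)\le\delta(G)$. ∎

## 5. Formulas for a fixed ordering

We now evaluate $\log Z(\beta)$. The following series are the coefficients of the answer.

**Notation 5.1.** All sums over $G$ below are over templates. For $j\ge0$ put

$$\varepsilon_j=-\sum_{a(G)<0}\eta_j(G)\langle G\rangle,\qquad U=\sum_{j\ge0}\varepsilon_j,\qquad V=\sum_{j\ge0}j\,\varepsilon_j,$$

$$H=\sum_{0\le a(G)<1}\eta(G)\langle G\rangle,\qquad C=\sum_{0\le a(G)<1}\big(1-\lceil b(G)\rceil\big)\eta(G)\langle G\rangle.$$

For $p\ge1$, let $\pi$ be the sequence $\pi_j=\max(pj,0)$, and put

$$\kappa_p=\sum_{a(G)\ge0}\big(\Phi_\pi(G)-\widetilde\Phi_\pi(G)\big)\langle G\rangle.$$

Each coefficient of these series is a finite sum. Indeed, by Lemma 4.3, only finitely many templates of a given cogenus have span meeting a given bounded set. A template contributing to $\varepsilon_j$ has span longer than $j$, so $t^{j+1}$ divides $\varepsilon_j$. By Lemmas 4.2(ii) and 4.3, a template contributing to $\kappa_p$ has span in $[0,\delta(G)]$.

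**Lemma 5.2.** *For every $j$, we have $\sum_G\eta_j(G)\langle G\rangle=A$.*

*Proof.* The sum converges, and by translation invariance it does not depend on $j$. Thus substituting $w_e=\langle e\rangle$ for all long edges sends every $\xi_j$ to one series $\xi$, and the sum is $-\log\xi$.

There are $\ell$ intervals with $\ell$ elements containing $j$. So (3.2) becomes

$$\sum_{k,\ell\ge1}\ell k^2t^{k\ell-1}\xi^{k\ell}=1,$$

where the term $k=\ell=1$ is $\xi$ itself. Since $\sum_{k\ell=n}\ell k^2=n\sigma(n)$, comparison with (1.1) gives $t\xi=q$. ∎

**Definition 5.3.** An end $0$ or $M$ of $\beta=(\beta_0,\dots,\beta_M)$ is **pointed** if the entry there is zero. Let $m_j$ be the distance from $j$ to the nearest pointed end, or $\infty$ if there is none. For $0\le\delta\le M$, we call $\beta$ ***$\delta$-regular*** with slopes $p,p'$ if:

(a) $\beta_j=\beta_0+pj$ and $\beta_{M-j}=\beta_M+p'j$ for $0\le j\le\delta$, and the slope at any pointed end is positive;

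(b) $\beta_j\ge\min(\delta,m_j)$ for $0\le j\le M$.

We then write $\kappa(\beta)$ for the sum of $\kappa_p$, if $\beta_0=0$, and $\kappa_{p'}$, if $\beta_M=0$.

**Proposition 5.4.** *If $\beta$ is $\delta$-regular, then modulo $t^{\delta+1}$,*

$$\log Z(\beta)\equiv A\sum_j\beta_j+U(\beta_0+\beta_M)+V(p+p')+HM+C+\kappa(\beta).$$

*Proof.* Only templates of cogenus at most $\delta$ matter in (3.1), and their spans have length at most $\delta\le M$. Using (3.4), split $\Phi_\beta$ into the three parts $\sum_j\beta_j\eta_j$, $\eta$ and $\Phi_\beta-\widetilde\Phi_\beta$.

*The linear part.* No span sticks out of $[0,M]$ at both ends. By Lemma 5.2 and reflection, for $0\le j\le M$ we get

$$\sum_{\operatorname{sp}(G)\subset[0,M]}\eta_j(G)\langle G\rangle\equiv A+\varepsilon_j+\varepsilon_{M-j}.$$

Multiply by $\beta_j$ and sum over $j$. Since $\varepsilon_j\equiv0$ for $j\ge\delta$, condition (a) gives the first three terms of the formula.

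*The constant part.* Every template is a translate of a unique $G$ with $0\le a(G)<1$. As $b(G)<\delta+1\le M+1$, exactly $M+1-\lceil b(G)\rceil$ translates of $G$ have span in $[0,M]$. This gives $HM+C$.

*The deviation.* Suppose $\Phi_\beta(G)\ne\widetilde\Phi_\beta(G)$. By Lemma 4.2(ii) and (b), some $j\in[0,M]$ has $\bar\lambda_j(G)>\min(\delta,m_j)$. Since $\bar\lambda_j(G)\le\delta$, this forces $\bar\lambda_j(G)>m_j$. By Lemma 4.3 and its mirror image, either $\beta_0=0$ and $\operatorname{sp}(G)\subset[0,\delta]$, or $\beta_M=0$ and $\operatorname{sp}(G)\subset[M-\delta,M]$.

These cases are exclusive. If both ends are pointed, then $\beta$ increases strictly on the first interval and decreases strictly on the second. The intervals thus share at most one point, whereas a span has positive length.

In the first case $\beta$ agrees with $\pi$ on $[0,\delta]$, so the total contribution is congruent to $\kappa_p$. In the same way, the second case contributes $\kappa_{p'}$. ∎

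## 6. The sum over reorderings

Throughout this section, $\Delta$ is $h$-transverse with all sides of length at least $\delta\ge1$, and $\beta=\beta(\Delta)$. Every non-horizontal side has height at least $\delta$. So $M\ge\delta$, and $l^0$ and $r^0$ are constant on their first $\delta$ entries and on their last $\delta$ entries. Put $p=r^0_1-l^0_1$ and $p'=l^0_M-r^0_M$. At a pointed end, this slope is the determinant of the vertex.

**Lemma 6.1.** *If $(l,r)$ has cogenus $n\le\delta$, then $\beta'=\beta(l,r)$ is $(\delta-n)$-regular with slopes $p,p'$. It has the same end entries as $\beta$, and $\sum_j\beta'_j=\sum_j\beta_j-n$.*

*Proof.* First consider $\beta$ itself. Condition (a) is clear, and it gives (b) wherever $m_j<\delta$. The indices with $m_j\ge\delta$ form an interval, at whose endpoints $\beta$ is at least $\delta$. Concavity gives (b) on this interval.

Now put $\gamma=\beta-\beta'$. Swapping adjacent entries $r_i<r_{i+1}$ lowers both the cogenus and $\gamma_i$ by $r_{i+1}-r_i$, and changes no other $\gamma_j$. The analogous statement holds for $l_i>l_{i+1}$. Such swaps lead to $(l^0,r^0)$, so $\gamma\ge0$, $\gamma_0=\gamma_M=0$ and $\sum_j\gamma_j=n$.

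For $i\le\delta$ we have $r_i\le r_i^0$ and $l_i\ge l_i^0$. Hence $\gamma$ is nondecreasing on $[0,\delta]$. Similarly, it is nonincreasing on $[M-\delta,M]$.

Suppose $\gamma_j>0$, and put $\rho=\delta-\min(\delta,j,M-j)$. By this monotonicity, at least $\rho$ other entries of $\gamma$ are positive, so $\gamma_j+\rho\le n$. Thus $\rho<n$, which gives $\min(j,M-j)>\delta-n$. Also $\beta_j\ge\delta-\rho$ by (b), so $\beta'_j\ge\delta-n$.

So $\beta'$ agrees with $\beta$ within distance $\delta-n$ of each end, and is at least $\delta-n$ wherever the two differ. The lemma follows. ∎

**Lemma 6.2.** *We have $\displaystyle\sum_{(l,r)}x^{\delta(l,r)}\equiv\prod_{v\text{ internal}}\mathcal P(x^{\det v})\pmod{x^{\delta+1}}$.*

*Proof.* The sum factors into sums over $l$ and over $r$, and we treat $r$. For an internal vertex $v$ on the right, at depth $N_v$, let $X_v\subset\{1,\dots,M\}$ be the set of positions of the $N_v$ largest entries of $r$. Giving $r$ is the same as giving a nested family $(X_v)$ with $|X_v|=N_v$. The contribution of $r$ to the cogenus is

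$$\sum_v\det(v)\operatorname{inv}(X_v),\qquad\text{where }\operatorname{inv}(X)=\#\{(i,j): i<j,\ i\notin X,\ j\in X\}.$$

Send $X=\{x_1<\dots<x_N\}$ to the partition with parts $x_i-i$. This identifies the $N$-element subsets with $\operatorname{inv}(X)=n$ with the partitions of $n$ that fit in an $N\times(M-N)$ box. Since $\delta\le N_v\le M-\delta$, all partitions of $n\le\delta$ fit.

The same description shows that $X$ contains every positive integer up to $N-n$, and none beyond $N+n$. Consecutive depths $N_v$ differ by at least $\delta$, so the sets $X_v$ are automatically nested when $\sum_v\operatorname{inv}(X_v)\le\delta$. Up to cogenus $\delta$, we are therefore choosing one arbitrary partition at each vertex. ∎

Let $\operatorname{area}(\Delta)$ denote twice the Euclidean area, and $\operatorname{per}(\Delta)=\beta_0+\beta_M+2M$ the lattice perimeter.

**Corollary 6.3.** *Modulo $t^{\delta+1}$,*

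$$\log\mathcal N^\Delta\equiv\frac A2\operatorname{area}(\Delta)+\Big(U+\frac A2\Big)(\beta_0+\beta_M)+HM+C+\sum_{v\text{ internal}}g_{\det v}+\kappa(\beta).$$

*Proof.* For a reordering of cogenus $n\le\delta$, Lemma 6.1 and Proposition 5.4 give $Z(\beta(l,r))\equiv e^{-nA}Z(\beta)$ modulo $t^{\delta-n+1}$. That is, $t^nZ(\beta(l,r))\equiv q^nZ(\beta)$ modulo $t^{\delta+1}$. By Theorem 2.2 and Lemma 6.2,

$$\mathcal N^\Delta\equiv Z(\beta)\prod_{v\text{ internal}}\mathcal P(q^{\det v}).$$

Now apply Proposition 5.4 to $\beta$, using $2\sum_j\beta_j=\operatorname{area}(\Delta)+\beta_0+\beta_M$ and $p+p'=\sum_{v\text{ internal}}\det v$. ∎

## 7. Proof of the main theorem

It remains to remove the special role of the horizontal direction. Following [LO, §7], we use the fact that exchanging the two coordinates preserves $\mathcal N^\Delta$, as well as the area and the perimeter.

**Lemma 7.1.** *We have $H=2U+A$, $\ \kappa_1=-g_1$ and $\kappa_2=g_2-2g_1$.*

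*Proof.* We compare Corollary 6.3 for three polygons with the same formula for their transposes. As $\delta$ is arbitrary, the resulting congruences are equalities.

A $(\delta+1)\times\delta$ rectangle gives $H=2U+A$. The second and third terms of Corollary 6.3 therefore add up to $(U+\frac A2)\operatorname{per}(\Delta)$, and only the last two terms can change under transposition.

The trapezoid with vertices $(0,0)$, $(2\delta,0)$, $(\delta,\delta)$, $(0,\delta)$ has no pointed end and no internal vertex. Its transpose has one pointed end, of slope $1$, and one internal vertex, of determinant $1$. Hence $0=\kappa_1+g_1$.

The triangle with vertices $(\pm\delta,0)$, $(0,\delta)$ has one pointed end, of slope $2$, and no internal vertex. Its transpose has two pointed ends of slope $1$ and one internal vertex, of determinant $2$. Hence $\kappa_2=2\kappa_1+g_2$. ∎

The following formula for general $h$-transverse polygons corresponds to [LO, Theorem 7.7].

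**Theorem 7.2.** *If $\Delta$ is $h$-transverse with all sides of length at least $\delta\ge1$, then modulo $t^{\delta+1}$,*

$$\log\mathcal N^\Delta\equiv\frac A2\operatorname{area}(\Delta)+\Big(U+\frac A2\Big)\operatorname{per}(\Delta)+C-4g_1+\sum_vg_{\det v}+\sum_{p}(\kappa_p-g_p+2g_1).$$

*The first sum is over all vertices. The second is over the slopes of the pointed ends, and it vanishes if $\Delta$ is strongly $h$-transverse.*

*Proof.* A horizontal side has two vertices of determinant $1$, and a pointed end of slope $p$ has one vertex of determinant $p$. Given $H=2U+A$, the formula is thus a rearrangement of Corollary 6.3. The last assertion follows from the other two identities of Lemma 7.1. ∎

*Proof of Theorem 1.3.* We use the standard dictionary for toric surfaces [CLS, Chapter 10]. We have $\mathscr L^2=\operatorname{area}(\Delta)$ and $\mathscr L\cdot\mathscr K=-\operatorname{per}(\Delta)$. The number of vertices is $c_2(Y)$, and a vertex of determinant $d>1$ is a singular point of index $d$. Consequently $\tilde c_2=\sum_v\det v$, and exactly $\tilde c_2-S$ vertices have determinant $1$. Therefore

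$$\sum_vg_{\det v}=\tilde c_2\,g_1-S\log\mathcal P(q)+\sum_{i\ge1}S_i\log\mathcal P(q^{i+1}).$$

At an internal vertex, the two primitive normals lie on a common line $x=\pm1$. At a pointed end of determinant $2$, their midpoint is $(0,\pm1)$. In both cases, the lattice points on the segment joining them subdivide the normal cone into $\det v$ unimodular cones. This gives a crepant resolution of $Y$ with Euler characteristic $\tilde c_2$, so Noether's formula gives $\mathscr K^2+\tilde c_2=12$.

Substitute these identities into Theorem 7.2, multiply the term $C-4g_1$ by $(\mathscr K^2+\tilde c_2)/12=1$, and take the coefficient of $t^\delta$. Since $t^{i+1}$ divides $\log\mathcal P(q^{i+1})$, only $S_1,\dots,S_{\delta-1}$ occur. ∎

*Proof of Corollary 1.4.* The argument is that of [LO]. By [Tz], the coefficient of $t^\delta$ in the logarithm is a universal linear form in $\mathscr L^2,\mathscr L\cdot\mathscr K,\mathscr K^2,c_2$ for smooth surfaces with sufficiently ample $\mathscr L$. It agrees with $\widehat T_\delta$ on $(\mathbb P^2,\mathcal O(d))$ and $(\mathbb P^1\times\mathbb P^1,\mathcal O(d,d))$ for all large $d$. The corresponding vectors $(d^2,-3d,9,3)$ and $(2d^2,-4d,8,4)$ span $\mathbb Q^4$, which proves the first assertion. The second follows by exponentiating the series in Theorem 1.3. ∎

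## 8. Examples of small cogenus

The series $U$ and $V$ can be computed without listing any graphs. Let $\xi_j^+$, for $j\ge0$, solve (3.2) with $w_e=\langle e\rangle$ when $\operatorname{sp}(e)\subset[0,\infty)$ and $w_e=0$ otherwise. Then $\varepsilon_j=-\log\xi_j^+-A$.

**Example 8.1.** Modulo $t^3$, iteration gives

$$A\equiv6t-42t^2,\qquad -\log\xi_0^+\equiv t-\tfrac{11}2t^2,\qquad \xi_1^+\equiv1-6t+56t^2.$$

Hence $U\equiv-5t+\frac{81}2t^2$, $V\equiv4t^2$ and $g_1\equiv t-\frac12t^2$. Summing over the templates of cogenus at most $2$ gives $H\equiv-4t+39t^2$, in agreement with Lemma 7.1, and $C\equiv4t-38t^2$. Thus

$$\widehat T_1=3x+2y+w-s,\qquad \widehat T_2=-21x-\tfrac{39}2y-3z-\tfrac72w+\tfrac92s+s_1,$$

which are the values found in [LO, §8].
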